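# Nearly Efficient Market Design with General Distributional Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafalir, Kojima, and Yenmez show that weak improvement of a distributional objective, individual rationality, strategy-proofness, and constrained efficiency are compatible when the objective is pseudo M$^\natural$-concave. We drop discrete concavity. Fix the schools and types, and take any objective whose upper contour sets are given by linear inequalities with bounded integer coefficients. We construct a deterministic mechanism that respects all capacities and has the first three properties exactly. At every preference profile, its outcome is constrained efficient up to $O(n^{23/24})$ of the $n$ students. Strictly quasi-concave objectives admit the same conclusion with $o(n)$ students. Without convexity, or without a bound on the coefficients, a constant fraction of the students may have to be affected.

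## 1. Introduction

> *The best is the enemy of the good.* (Voltaire, 1772)

A designer who reassigns students to schools would like four things. The new matching should serve a distributional objective at least as well as the initial one. No student should be made worse off. No student should gain by lying. Finally, no Pareto improvement compatible with the objective should remain. Hafalir, Kojima, and Yenmez (2023), henceforth HKY, prove that a top trading cycles (TTC) mechanism delivers all four when the objective is pseudo M$^\natural$-concave. They ask whether this condition can be weakened.

The condition excludes many ordinary policies, including type-specific quotas for districts and bounds on the percentage of a type at a school. Outside it, TTC can miss every gain from trade. If an empty school must enroll two types in equal numbers, TTC admits nobody, because no single student can be added. Other mechanisms cannot fully repair this, since HKY give a market with district quotas in which the four properties are incompatible.

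We show that this incompatibility costs only a vanishing fraction of the students. Call an objective *polyhedral* if its upper contour sets are described by linear inequalities with bounded integer coefficients. This class contains every pseudo M$^\natural$-concave objective and all the policies just mentioned. For each polyhedral objective, we construct a mechanism that respects capacities, weakly improves the objective, and is individually rational and strategy-proof. Any remaining Pareto improvement benefits at most $O(n^{23/24})$ students (Theorem 1). Efficiency is the only property relaxed. The mechanism uses no lottery and no prior, it needs no vacant seats, and its guarantee holds at every preference profile.

We extend the result to strictly quasi-concave objectives (Theorem 2). We also show that quasi-concavity is necessary in a maximal-domain sense (Proposition 1) and that it is not sufficient by itself (Example 1).

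The mechanism divides the students into blocks, and each block balances its own trades at posted prices. Any fixed division can fail, because trading partners may lie in different blocks. The division and the prices must therefore depend on the reports, yet no student may influence the terms of her own block. Our main tool (Lemma 4) lets almost all blocks agree on one division and one price vector while each ignores the reports of its members.

### Related Literature

The exact theory rests on discrete convexity. Suzuki et al. (2023) treat M-convex constraints, and HKY add types and objective functions. Imamura and Kawase (2025) study generalized matroids and their necessity for school-by-school constraints. Kawase (2026) extends TTC under matroid constraints to indifferences. Delacrétaz, Kominers, and Teytelboym (2023) allow more general constraints without guaranteeing constrained efficiency. To our knowledge, no earlier strategy-proof and individually rational mechanism meets general linear goals exactly with a vanishing worst-case loss.

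Large-market results relax other requirements. The exchange mechanisms of Córdoba and Hammond (1998) and Kovalenkov (2002) approximate Walrasian outcomes in generic economies. Hashimoto (2018) obtains exact incentives and feasibility with a random mechanism that approximates a continuum market. Echenique, Erlanson, and Vakarova (2026) obtain exact feasibility and efficiency with approximate incentives. Barberà and Jackson (1995) show that strategy-proof exchange remains inefficient in large economies under anonymity and nonbossiness. We impose neither.

We borrow several ideas. Pricing constraints follows Echenique, Miralles, and Zhang (2021), and random budgets follow Nguyen, Teytelboym, and Vardi (2025). Agreement among estimates that each omit some reports is the theme of Goldberg and Hartline (2003) and Ha and Hartline (2013), whose mechanisms are random. Aggarwal et al. (2011) derandomize auctions by a guessing game. Lemma 1 is the standard decomposition used by Cook et al. (1986). The proof of Lemma 4 uses random clauses in the manner of Ajtai (1983) and a variant of the tree rank of Ehrenfeucht and Haussler (1989).

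Section 2 gives the model, and Section 3 gives the mechanism and the main theorem. Section 4 treats curved objectives, Section 5 contains applications, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model

We use the model of HKY. There are finite sets $\mathcal C$ of schools, $\mathcal T$ of types, and $\mathcal S$ of students, with $n=|\mathcal S|$. Student $s$ has a type $\tau_s$ and a strict preference $P_s$ over $\mathcal C\cup\{\emptyset\}$. School $c$ has capacity $q_c$.

An **assignment** is a map $\mu:\mathcal S\to\mathcal C\cup\{\emptyset\}$, and a **matching** is an assignment that respects capacities. The **distribution** $\xi(\mu)$ lists the number $\xi_c^t(\mu)$ of type-$t$ students at each school $c$. Let $\Xi^0$ be the set of vectors in $\mathbb N^{\mathcal C\times\mathcal T}$ that respect capacities. We write $\chi_c^t$ for a unit vector and put $\chi_\emptyset^t=0$.

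An initial matching $\mu_0$ and a **distributional objective** $f:\Xi^0\to\mathbb R$ are given. A matching $\mu$ is **weakly improving** if $f(\xi(\mu))\ge f(\xi(\mu_0))$. It is **individually rational** if no student $s$ prefers $\mu_0(s)$ to $\mu(s)$. We identify a **policy goal** $\Xi\subseteq\Xi^0$ containing $\xi(\mu_0)$ with the objective that equals one on $\Xi$ and zero elsewhere.

Only preferences are private. A **mechanism** maps preference profiles to matchings. It is **strategy-proof** if no student ever obtains a better outcome by misreporting.

**Definition 1.** A weakly improving matching is **$K$-efficient** if every weakly improving matching that Pareto dominates it makes at most $K$ students better off. A mechanism is **$K$-desirable** if it is strategy-proof and its outcome at every profile is weakly improving, individually rational, and $K$-efficient.

Constrained efficiency is $0$-efficiency, and a $K$-efficient matching agrees with some constrained efficient matching for all but $K$ students. Theorem 1 of HKY says that TTC is $0$-desirable when $f$ is pseudo M$^\natural$-concave.

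## 3. Improving a Polyhedral Objective

### 3.1. An Example

One might hope that every concave objective admits an $o(n)$-desirable mechanism. This is false.

**Example 1.** There is one type. Schools $c_1$ and $c_2$ have capacities $m\ge1$ and $m+1$, and all $n=2m+1$ students are initially unmatched. Let
$$f(\xi)=-\,|(m+1)\xi_{c_1}-m\,\xi_{c_2}|.$$
Since $m$ and $m+1$ are coprime, a weakly improving matching assigns either nobody or everybody.

Suppose that a mechanism is $(n-1)$-desirable, and let all students rank $c_1,c_2,\emptyset$ in this order. The mechanism must assign everybody. Now let a student assigned to $c_2$ report that only $c_1$ is better than $\emptyset$. All $n$ students can still be made better off than at $\mu_0$, so the mechanism again assigns everybody. By individual rationality she receives $c_1$, which contradicts strategy-proofness. ∎

The trouble is that the smallest admissible trade involves the whole market. Bounding the coefficients rules this out.

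### 3.2. Polyhedral Objectives

**Definition 2.** Let $D\ge1$. A set is **$D$-polyhedral** if it equals $\{\xi\in\Xi^0:A\xi\le\beta\}$, where $A$ has integer entries of absolute value at most $D$ and $\beta$ is any real vector. An objective is $D$-polyhedral if all its upper contour sets are.

The upper contour sets of a pseudo M$^\natural$-concave objective are M$^\natural$-convex (HKY, Theorem 2). An M$^\natural$-convex set consists of the integer points that satisfy certain floors and ceilings on sums of coordinates (Murota 2003, Chapter 4). Hence every pseudo M$^\natural$-concave objective is $1$-polyhedral.

Fix $\mathcal C$, $\mathcal T$, and $D$. In this section and its proofs, constants, $O(\cdot)$ terms, and the meaning of "large $n$" depend only on these three objects.

Take inequalities for the upper contour set at $\xi(\mu_0)$, add the capacity constraints, and keep only the tightest inequality for each left-hand side. Only finitely many matrices $A$ can result. An assignment $\mu$ is a weakly improving matching exactly when $A\xi(\mu)\le\beta$. Let $\sigma=\beta-A\xi(\mu_0)\ge0$ be the initial slack.

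A **move** is a triple $j=(t,c,c')$ of a type and two distinct outcomes. Let $J$ be the set of moves, and let $M$ be the matrix with columns $M_j=A(\chi_{c'}^t-\chi_c^t)$. A **flow** is a vector $y\in\mathbb R_+^J$. If $y_j$ students make move $j$ for each $j$, then $A\xi$ changes by $My$.

**Lemma 1.** *There is a constant $\Gamma$ such that every flow $y$ can be written as $y=\sum_g\lambda_g g$, with at most $|J|$ terms, where $\lambda_g>0$, $g\in\mathbb N^J\setminus\{0\}$, $\|g\|_1\le\Gamma$, and every nonzero entry of $Mg$ has the sign of the corresponding entry of $My$.*

### 3.3. Block Mechanism

Let $n$ be large, and set
$$\varepsilon=n^{-1/24},\qquad b=\lceil 8\varepsilon^{-4}\ln n\rceil,\qquad N=\lfloor n/b\rfloor,\qquad e=\lceil(2|J|\Gamma+2)\varepsilon b\rceil .$$
For each row $r$ of $A$, put $\bar\sigma_r=\max\{\sigma_r/n-\varepsilon,\,0\}$.

**Prices.** A student's **kind** consists of her type, initial outcome, and preference. The number $d$ of possible kinds is a constant. The **census** $\pi$ of a profile counts the students of each kind. Student $s$ **accepts** the move $(t,c,c')$ if $\tau_s=t$, $\mu_0(s)=c$, and $c'\,P_s\,c$. Let $J_\pi$ be the set of moves accepted by at least $\varepsilon n$ students.

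Given prices $p\ge0$ for the rows of $A$, move $j$ costs $p\cdot M_j$, and staying costs zero. An outcome is **affordable** with budget $w\ge0$ if reaching it from the student's initial outcome costs at most $w$. Her **demand** is her best affordable outcome that is reached by staying or by a move in $J_\pi$.

**Lemma 2.** *For every census $\pi$, there are prices $p\ge0$ and a probability distribution $\gamma$ on at most $|J|+1$ nonnegative budgets with the following property. Let $y_j$ be the probability that a uniformly drawn student, with an independent budget drawn from $\gamma$, demands move $j$. Then $My\le\bar\sigma$, with equality in every row $r$ with $p_r>0$.*

Fix $(p,\gamma,y)$ for each census. Also fix a sequence $w_1,w_2,\dots$ in the support of $\gamma$, choosing as $w_i$ a value $w$ that has so far occurred fewer than $i\gamma(w)$ times. Among the first $i$ terms, no count exceeds $i\gamma(w)$ by more than one. Hence every count is within $|J|$ of $i\gamma(w)$.

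**Trade within a block.** A **block** is an ordered list of $b$ students. Its first $|J|e$ members are **reserves**, with $e$ of them attached to each move. The other $b'=b-|J|e$ members are **choosers**. A flow $z$ is **admissible** if $Mz\le(b/n)\sigma$. The **block rule** for census $\pi$ runs as follows on any reports of the members.

1. A reserve is *willing* if she accepts the move attached to her. A collection of moves by choosers is *completable* if adding the moves of some willing reserves gives an admissible flow.
2. The choosers act in order, the $i$th with budget $w_i$. She receives her best affordable outcome that is reached by staying or by a move in $J_\pi$, subject to the choosers' moves so far being completable.
3. A set of willing reserves completes the flow. It is selected by a fixed rule that depends only on who is willing and on the choosers' moves. The other reserves stay.

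The zero flow is admissible, so by induction every chooser may stay. The rule is therefore well defined and individually rational, and it produces an admissible flow. It is also strategy-proof. A chooser picks from a set that does not depend on her report. A reserve controls only whether she is willing, and she either makes her attached move or stays.

At given reports, call a block **good** for $\pi$ if the block rule for $\pi$ satisfies two conditions:

- all but at most $3|J|e$ members are choosers who receive their best affordable outcome, with no restriction to $J_\pi$;
- the resulting flow $z$ satisfies $\|z-by\|_1\le3|J|e$.

Otherwise the block is **bad**. This classification depends only on the reports of its members.

**Choosing the blocks.** A **division** is a collection of $N$ disjoint blocks.

**Lemma 3.** *There are $L=O(b/\varepsilon)$ divisions such that, at every profile, one of them has at most $\varepsilon N$ blocks that are bad for the census of that profile.*

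Fix these divisions, and let $\mathcal B$ be the family of all their blocks. A **plan** consists of a census and one of the $L$ divisions. Its blocks are judged good or bad for its own census, which need not be the true one.

**Lemma 4.** *To every profile $P$ one can assign a plan $\theta(P)$ and a set $T(P)$ of $O(\varepsilon^{-1}b^2\ln^4n)$ students such that:*

1. *at $P$, the plan $\theta(P)$ has at most $4\varepsilon N$ bad blocks;*
2. *if $P$ and $Q$ differ for at most $2b$ students, none of whom is in $T(P)\cup T(Q)$, then $\theta(P)=\theta(Q)$.*

A block $B$ of $\theta(P)$ is **secure at $P$** if every block in $\mathcal B$ that meets $B$, including $B$ itself, is disjoint from $T(P)$.

**Block Mechanism.** At a reported profile $P$, a pair $(\theta,B)$ of a plan and one of its blocks is **open** if there is a profile $Q$ that agrees with $P$ outside $B$, has $\theta(Q)=\theta$, and at which $B$ is secure. For each open pair $(\theta,B)$, apply the block rule for the census of $\theta$ to the reports of $B$ in $P$. All other students keep their initial outcomes.

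The proof of the following theorem shows that distinct open pairs have disjoint blocks, so the mechanism is well defined.

**Theorem 1.** *For every $\mathcal C$, $\mathcal T$, and $D$, there is a constant $C$ such that the following holds for all students, capacities, and initial matchings. If the distributional objective is $D$-polyhedral, then there is a deterministic mechanism that weakly improves it, is individually rational and strategy-proof, and is $Cn^{23/24}$-efficient at every preference profile.*

## 4. Curved Objectives

An objective such as the negative squared distance to a target distribution is not $D$-polyhedral for any fixed $D$. Theorem 1 extends to such objectives, still with exact weak improvement, and even when a polyhedral goal is imposed as well.

**Theorem 2.** *Fix $\mathcal C$, $\mathcal T$, $D$, $\eta>0$, and a continuous, strictly quasi-concave $F:\mathbb R^{\mathcal C\times\mathcal T}\to\mathbb R$. There is $n_0$ such that, in every market with $n\ge n_0$ and for every $D$-polyhedral set $\Xi$ containing $\xi(\mu_0)$, the goal*
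$$\{\xi\in\Xi: F(\xi/n)\ge F(\xi(\mu_0)/n)\}$$
*admits an $\eta n$-desirable mechanism.*

The case $\Xi=\Xi^0$ gives the objective $f(\xi)=F(\xi/n)$. The next result shows that ordinary quasi-concavity is necessary for a conclusion of this form. The constant $a$ in it only changes the units of $F$.

**Proposition 1.** *Suppose that $F$ is continuous and is not quasi-concave on the nonnegative orthant. Add two schools that $F$ ignores. There are constants $D,a,\eta>0$ and arbitrarily large markets, each with a $D$-polyhedral set $\Xi$ containing $\xi(\mu_0)$, in which the goal $\{\xi\in\Xi:F(a\xi/n)\ge F(a\xi(\mu_0)/n)\}$ admits no $\eta n$-desirable mechanism.*

## 5. Applications

Theorem 1 gives an $O(n^{23/24})$-desirable mechanism for each policy below. None of them is pseudo M$^\natural$-concave in general.

### 5.1. District-level diversity policies

Floors and ceilings on each type in each district form a $1$-polyhedral goal. This is the policy for which HKY prove that a $0$-desirable mechanism need not exist. The same description covers quotas on arbitrary overlapping sets of school-type pairs.

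If the initial matching violates the quotas $A\xi\le\beta$, one can use the objective $f(\xi)=-\sum_r\max\{(A\xi-\beta)_r,0\}$. It is polyhedral, because $f(\xi)\ge-\ell$ holds exactly when $\sum_{r\in I}(A\xi-\beta)_r\le\ell$ for every set $I$ of rows.

### 5.2. Proportionality policies

Lower and upper bounds on the share of a type in a school or district, stated in whole percentages, form a $100$-polyhedral goal. The two bounds may coincide.

### 5.3. Several objectives

An intersection of $D$-polyhedral sets is $D$-polyhedral. Any number of pseudo M$^\natural$-concave objectives can therefore be weakly improved together.

### 5.4. Manhattan distance

HKY show that the negative Manhattan distance to an M$^\natural$-convex set $\Xi$ can fail their condition. It is nevertheless polyhedral. The convex hull of $\Xi$ is an integral generalized polymatroid, so its intersection with any integer box has integer vertices (Frank and Tardos 1988). The distance from an integer point $\xi$ is linear on each orthant around $\xi$. Hence the distances from $\xi$ to $\Xi$ and to $\operatorname{conv}\Xi$ agree.

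The conditions $z\in\operatorname{conv}\Xi$ and $\|\xi-z\|_1\le\ell$ form a linear system with coefficients $0,\pm1$. Fourier–Motzkin elimination of $z$ leaves integer coefficients bounded in terms of the dimension alone.

## 6. Conclusion

Discrete concavity yields exact efficiency. Ordinary convexity, with bounded slopes or strict curvature, yields efficiency for all but a vanishing fraction of the students, at every profile and with the other requirements intact.

Two limitations remain. First, we do not determine the best bound in Theorem 1. The example of HKY excludes zero, but we have not excluded a constant depending only on $\mathcal C$, $\mathcal T$, and $D$. We do not expect the exponent $23/24$ to be optimal. Second, our result is one of existence. Its constants are large, and we give no efficient way to compute the mechanism.

## Appendix A. Omitted Proofs

### Proof of Lemma 1

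Consider the flows $z$ with $(Mz)_r\ge0$ whenever $(My)_r\ge0$, and $(Mz)_r\le0$ whenever $(My)_r\le0$. They form a rational polyhedral cone containing $y$. Only finitely many such cones arise, over all $A$ and $y$. Fix a finite set of nonzero integer generators for each, and let $\Gamma$ bound their norms. Carathéodory's theorem gives the decomposition. ∎

### Proof of Lemma 2

First draw the budget uniformly from $[0,1]$, and let $y(p)$ be the flow demanded at prices $p$. It is continuous in $p$, because a small change in prices alters the set of affordable moves only for a small set of budgets. Moreover $p\cdot My(p)\le1$. For a positive integer $i$, put $\zeta(p)=My(p)-\bar\sigma-\mathbf 1/i$. Then
$$p\cdot\zeta(p)\le1-\|p\|_1/i .$$

By Brouwer's theorem, the map that sends $p$ to $p+\zeta(p)$, with each entry truncated to $[0,2i]$, has a fixed point $p^i$. At this point $\zeta_r\ge0$ if $p_r^i>0$, and $\zeta_r\le0$ if $p_r^i<2i$. The first fact gives $p^i\cdot\zeta(p^i)\ge0$, so $\|p^i\|_1\le i$. It follows that $My(p^i)\le\bar\sigma+\mathbf 1/i$, with equality on the support of $p^i$.

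The random budget induces a distribution $\gamma^i$ on sets of affordable moves. The flow $y(p^i)$ is a fixed linear function of $\gamma^i$. Pass to a subsequence on which the supports of $p^i$ and $\gamma^i$ are constant and $\gamma^i$ converges to some $\gamma$. Let $p$ be any one price vector in this subsequence. The flow $y$ induced by $\gamma$ satisfies $My\le\bar\sigma$, with equality on the support of $p$.

Each set in the support of $\gamma$ is the set of moves affordable at $p$ with some budget in $[0,1]$. These sets are nested, so there are at most $|J|+1$ of them. Replace each by such a budget. ∎

### Proof of Lemma 3

Fix a profile with census $\pi$, and put $\Delta=\varepsilon^2b$. Call a block *typical* if:

- (a) for every $i\le b'$, the flow $v^i$ demanded by the first $i$ choosers satisfies $\|v^i-iy\|_\infty\le\Delta$;
- (b) every move in $J_\pi$ has at least $(2|J|\Gamma+1)\Delta$ willing reserves;
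- (c) at most $|J|\varepsilon b+\Delta$ members accept a move outside $J_\pi$.

**Step 1: A typical block is good.** Write $y=\sum_g\lambda_gg$ as in Lemma 1, and define the integer flow
$$u^i=\sum_g\lceil i\lambda_g+\Delta\rceil\,g .$$
It has the same support as $y$, which lies in $J_\pi$. Every chooser has a kind that occurs in $\pi$ and a budget in the support of $\gamma$, so $v^i$ vanishes outside this support. On the support, $u^i_j\ge iy_j+\Delta\ge v^i_j$. We also have $\|u^i-iy\|_1\le2|J|\Gamma\Delta$. By (a) and (b), the willing reserves can supply $u^i-v^i$.

The flow $u^i$ is admissible. If $(My)_r\le0$, then $(Mu^i)_r\le0$ by Lemma 1. If $(My)_r>0$, then $\bar\sigma_r=\sigma_r/n-\varepsilon$, and for large $n$
$$(Mu^i)_r\le b\bar\sigma_r+O(\Delta)=b\sigma_r/n-\varepsilon b+O(\varepsilon^2b)\le b\sigma_r/n .$$

Thus every $v^i$ is completable, and by induction every chooser receives her demand. This is her best affordable outcome unless she accepts a move outside $J_\pi$. By (c), the exceptional members, including all reserves, number at most $|J|e+|J|\varepsilon b+\Delta\le3|J|e$. Since $\|y\|_1\le1$, the final flow differs from $by$ by at most $|J|\Delta+2|J|e\le3|J|e$.

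**Step 2: Random divisions suffice.** Typicality depends only on the list of kinds in the block. Suppose first that the kinds in $n$ positions are drawn independently from $\pi/n$, and cut the positions into $N$ consecutive blocks.

Each count in (a) has mean within $O(1)$ of $iy_j$, by the choice of $w_1,w_2,\dots$. Each count in (b) has mean at least $\varepsilon e\ge(2|J|\Gamma+2)\Delta$. The count in (c) has mean at most $|J|\varepsilon b$. By Hoeffding's inequality, each of these $O(b)$ counts deviates from its mean by more than $\Delta/2$ with probability at most $2\exp(-\varepsilon^4b/2)\le2n^{-4}$.

So the blocks are atypical independently, each with probability at most $n^{-2}$. The probability that more than $\varepsilon N$ of them are atypical is at most $(Nn^{-2})^{\lceil\varepsilon N\rceil}\le n^{-\varepsilon N}$.

The draws have census exactly $\pi$ with probability at least $(n+1)^{-d}$, since $\pi$ is the most likely of at most $(n+1)^d$ count vectors. Conditional on this event, they are distributed as the kinds in a uniformly random ordering of the students. Such an ordering therefore gives more than $\varepsilon N$ bad blocks with probability at most
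$$(n+1)^dn^{-\varepsilon N}\le n^{-\varepsilon N/2}.$$

Take $L=\lceil n/(\varepsilon N)\rceil=O(b/\varepsilon)$ independent orderings. All of them fail at the given profile with probability at most $n^{-n/2}<d^{-n}$. There are at most $d^n$ profiles, so some choice of orderings works for every profile. ∎

### Proof of Lemma 4

Let $\Theta$ be the set of plans, so $|\Theta|\le(n+1)^{d+1}$. The distance between two profiles is the number of students whose reports differ. Put
$$\kappa=\lceil\varepsilon^{-1}b\ln^3n\rceil,\qquad H=\lceil2\log_2n\rceil+2 .$$
We build a random tree of tests and then fix a suitable realization.

**Step 1: One test.** For each plan, draw the following conditions independently.

- Draw $\lceil n^2(1-\varepsilon)^{-\kappa}\rceil$ *nominations*. Each samples $\kappa$ blocks of the plan uniformly with replacement, and holds if all of them are good.
- Draw $\lceil n^2(4\varepsilon)^{-\kappa}\rceil$ *objections*. Each samples $\kappa$ blocks in the same way, and holds if all of them are bad.

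Fix a profile and a plan, and let $x$ be the plan's fraction of bad blocks. If $x\le\varepsilon$, the probability that no nomination holds is at most $\exp(-n^2)$. If $x>4\varepsilon$, the same bound applies to the event that no objection holds. With probability at least $1/2$, neither kind of omission occurs at any profile or plan. We condition on this event.

Form a list of *clauses* by going through all nominations of all plans in a fixed order. For a nomination of plan $\theta$, first list its conjunction with each objection to $\theta$, labeled "restart". Then list the nomination itself, labeled $\theta$. Each clause depends on the reports of at most $2\kappa b$ students, who form its *scope*. This list is a *test*. At each profile it *returns* its first true clause.

By Lemma 3 and the conditioning, some clause is true at every profile. If the returned clause is labeled $\theta$, then no objection to $\theta$ holds. Hence $\theta$ has at most $4\varepsilon N$ bad blocks.

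A restart requires a nomination and an objection to hold for the same plan. Before conditioning, if $x>2\varepsilon$, some nomination holds with probability at most
$$2n^2(1-\varepsilon)^{-\kappa}(1-2\varepsilon)^\kappa\le2n^2\exp(-\varepsilon\kappa).$$
If $x\le2\varepsilon$, some objection holds with probability at most $2n^22^{-\kappa}$, which is smaller. After conditioning, the probability of a restart at any fixed profile is therefore at most
$$\delta=4|\Theta|n^2\exp(-\varepsilon\kappa).$$

**Step 2: The tree.** Place a test at the root. Each restart clause leads to its own child, which carries an independent test, and so on. Each clause labeled by a plan leads to its own leaf. Every profile follows a path that almost surely ends at a leaf. Let $\theta(P)$ be the label of the leaf reached by $P$. This gives property 1.

If $P$ visits an internal node $v$, write $v_P$ for the next node on its path. We define a rank $\operatorname{rk}(v,P)$ backward along the finitely many visited nodes, starting from zero at leaves. Say that $P$ is *challenged at $v$* if some profile $Q$ within distance $4b$ of $P$ also visits $v$ and satisfies
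$$v_Q\ne v_P,\qquad \operatorname{rk}(v_Q,Q)\ge\operatorname{rk}(v_P,P).$$
Put $\operatorname{rk}(v,P)=\operatorname{rk}(v_P,P)+1$ if $P$ is challenged at $v$, and $\operatorname{rk}(v,P)=\operatorname{rk}(v_P,P)$ otherwise. The rank of $P$ at the root is then the number of nodes at which it is challenged. The definition has an immediate consequence:

> $(\ast)$ If two profiles within distance $4b$ visit $v$ and proceed to different nodes, at least one of them is challenged at $v$.

**Step 3: Some tree has all root ranks below $H$.** Fix $P$, and let $U$ be the set of profiles within distance $4bH$ of it. Then $|U|\le(nd)^{4bH}=\exp(O(b\ln^2n))$.

Grow a subtree from the root. At each of its nodes, include every internal child whose clause is returned by that node's test at some profile in $U$. This is a branching process. Its offspring number $Z$ satisfies $Z\le|U|$ and $\Pr(Z>0)\le|U|\delta$. For large $n$, the choice of $\kappa$ gives
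$$\mathbb E Z\le\mathbb E Z^2\le|U|^3\delta\le1/4 .$$

Say that every node of the subtree has *order* at least $1$. A node has order at least $j+1$ if it or one of its descendants has two children of order at least $j$. Let $\alpha_j$ be the probability that the root has order at least $j$. The subtree has at most $4/3$ nodes in expectation, and a node has at most $1/8$ pairs of children in expectation. The subtrees below distinct children are independent copies of the process. Hence $\alpha_{j+1}\le\alpha_j^2/6$, and so
$$\alpha_H\le6^{-2^{H-2}}\le6^{-n^2}.$$

We claim the following for $1\le j\le H$. If $Q$ is within distance $4b(H-j)$ of $P$, visits $v$, and has $\operatorname{rk}(v,Q)\ge j$, then $v$ belongs to the subtree and has order at least $j$. For $j=1$, the node $v$ is internal and is visited by a member of $U$, so the claim holds. For $j>1$, let $v'$ be the first node, from $v$ onward, at which $Q$ is challenged, say by $Q'$. The two profiles proceed to distinct children of $v'$, where their ranks are at least $j-1$. Both are within distance $4b(H-j+1)$ of $P$. By induction, both children have order at least $j-1$, which proves the claim.

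Taking $Q=P$ and $j=H$ shows that the root rank of $P$ is at least $H$ with probability at most $6^{-n^2}$. There are at most $d^n$ profiles. We can therefore fix a tree in which all paths are finite and all root ranks are below $H$.

**Step 4: The sets $T(P)$.** For each node $v$ at which $P$ is challenged, put into $T(P)$:

- the scope of the clause that $v$ returns at $P$;
- the scope of the clause that $v$ returns at $Q$, for every $Q$ within distance $2b$ of $P$ that visits $v$ and is not challenged there.

Any two such profiles $Q$ are within distance $4b$, so by $(\ast)$ they return the same clause. Each node thus contributes at most two scopes, and
$$|T(P)|\le4\kappa bH=O(\varepsilon^{-1}b^2\ln^4n).$$

Finally, suppose that $P$ and $Q$ are within distance $2b$ and $\theta(P)\ne\theta(Q)$. Their paths separate at some node $v$. By $(\ast)$, we may assume that $P$ is challenged there. Whether or not $Q$ is challenged, the scopes of both returned clauses lie in $T(P)\cup T(Q)$. The earlier of these two clauses is true at one profile and false at the other. So the profiles differ for a student in its scope. This proves property 2. ∎

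### Proof of Theorem 1

For $n$ below any fixed threshold, the mechanism that always returns $\mu_0$ works once $C$ is large enough. For larger $n$, we use the block mechanism.

**Open blocks are disjoint.** Suppose that $(\theta,B)$ and $(\theta',B')$ are open at $P$, through profiles $Q$ and $Q'$, and that $B$ meets $B'$. Then $Q$ and $Q'$ agree outside $B\cup B'$. Since $B$ is secure at $Q$, both blocks avoid $T(Q)$. Since $B'$ is secure at $Q'$, both avoid $T(Q')$. Lemma 4 gives $\theta=\theta'$. The blocks of one plan are disjoint, so $B=B'$.

**Feasibility, weak improvement, and individual rationality.** At most $n/b$ blocks are open, and each has an admissible flow. Since $\sigma\ge0$, the outcome $\mu$ satisfies $A\xi(\mu)\le A\xi(\mu_0)+\sigma=\beta$. So it is a weakly improving matching. It is individually rational because each block rule is.

**Strategy-proofness.** Whether $(\theta,B)$ is open does not depend on the reports of the members of $B$. Fix the reports of all students other than $s$. Either $s$ belongs to no open pair whatever she reports, or she belongs to the same open pair whatever she reports. In the first case she stays. In the second she faces a fixed block rule, which is strategy-proof.

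**Efficiency.** Fix $P$, and let $p$ and $y$ belong to the census of the plan $\theta(P)$. Every block that is secure at $P$ is open with this plan.

Each student lies in at most $L$ blocks of $\mathcal B$. So the blocks of $\mathcal B$ that meet $T(P)$ cover at most $|T(P)|Lb$ students, and $\theta(P)$ has at most that many insecure blocks. The number of students in insecure blocks is therefore at most
$$|T(P)|\,Lb^2=O(\varepsilon^{-2}b^5\ln^4n)=O(\varepsilon^{-22}\ln^9n)=O(\varepsilon n),$$
where we used $\varepsilon n=\varepsilon^{-23}$. Bad blocks contain at most $4\varepsilon n$ students, and fewer than $b$ students lie outside the division. Thus all but $O(\varepsilon n)$ students are in good secure blocks.

Call a student *regular* if she is a chooser in such a block and receives her best affordable outcome at $p$. By the definition of a good block, all but $O(\varepsilon n)$ students are regular. Also, the total flow from $\mu_0$ to $\mu$ is within $O(\varepsilon n)$ of $ny$. If $p_r>0$, then $n(My)_r=n\bar\sigma_r\ge\sigma_r-\varepsilon n$. Hence
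$$(A\xi(\mu))_r\ge\beta_r-O(\varepsilon n)\qquad\text{whenever }p_r>0. \tag{1}$$

Let a weakly improving matching $\nu$ Pareto dominate $\mu$. Let $z$ count the moves $(\tau_s,\mu(s),\nu(s))$ of the regular students who are made better off. Such a student can afford $\mu(s)$ and cannot afford $\nu(s)$. So $p\cdot M_j>0$ for every move $j$ in the support of $z$. From (1), $A\xi(\nu)\le\beta$, and the bound on the number of other students, we obtain
$$(Mz)_r\le O(\varepsilon n)\qquad\text{whenever }p_r>0. \tag{2}$$

Write $z=\sum_g\lambda_gg$ as in Lemma 1. Each $g$ is supported within the support of $z$, so $p\cdot Mg>0$. By integrality, $(Mg)_r\ge1$ in some row with $p_r>0$. No term of the decomposition is negative in that row. Thus (2) gives $\lambda_g\le(Mz)_r=O(\varepsilon n)$, and so $\|z\|_1=O(\varepsilon n)$. Adding the students who are not regular, $\nu$ makes at most $O(\varepsilon n)=O(n^{23/24})$ students better off. ∎

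### Proof of Theorem 2

Describe $\Xi$ by $A\xi\le\beta$, including capacities. Add the rows $\xi_c^t\le n$ and $\sum_{c,t}\xi_c^t\le n$, which every assignment satisfies. Let $M$ and $\Gamma$ be as in Lemma 1 for this matrix. Put $\eta'=\eta/(2\Gamma)$ and $S=\{x\ge0:\|x\|_1\le1\}$.

By compactness and strict quasi-concavity, there is $\delta>0$ such that
$$F\!\left(\tfrac{x+x'}2\right)\ge\min\{F(x),F(x')\}+2\delta\quad\text{for }x,x'\in S\text{ with }\|x-x'\|_1\ge\eta'. \tag{3}$$
Choose $\rho\in(0,1)$ so that $|F(x)-F(x')|\le\delta$ whenever $x\in S$ and $\|x-x'\|_2\le\rho$. Neither number depends on the market. Put $\omega=\xi(\mu_0)/n$ and
$$U=\{x:F(x)\ge F(\omega)\},\qquad V=\{x\in S:F(x)\ge F(\omega)+\delta\}.$$
The set $U$ is closed and convex. It contains $\omega$ and the $\rho$-neighborhood of $V$.

**Step 1: A polyhedral goal between $V$ and $U$.** Let $x\in S\setminus U$. Separation gives a unit vector $u$ with $u\cdot(x-\omega)>0$ and $u\cdot(x-v)>\rho$ for all $v\in V$. Choose $u'$ within Euclidean distance $\rho/4$ of
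$$u+\frac\rho4\,\frac{x-\omega}{\|x-\omega\|_2}$$
such that $ku'$ is integral, where the integer $k$ depends only on $\rho$ and the dimension. Then $u'\cdot(x-\omega)>0$. Also $u'\cdot(x-v)>0$ for $v\in V$, since $\|u'-u\|_2\le\rho/2$ and $\|x-v\|_2\le2$.

So $x$ violates an inequality that holds on $V\cup\{\omega\}$ and has integer coefficients bounded by $2k$. Impose all these inequalities on $\xi/n$, together with $A\xi\le\beta$. This gives a $\max\{D,2k\}$-polyhedral goal $\Xi'$ that contains $\xi(\mu_0)$ and lies inside the goal of the theorem. It also contains every distribution $\xi$ with $A\xi\le\beta$ and $\xi/n\in V$. We use the mechanism of Theorem 1 for $\Xi'$. Only its efficiency for the original goal remains to be checked.

**Step 2: Efficiency.** Suppose that an outcome $\mu$ is Pareto dominated by a matching $\nu$ that satisfies the original goal and benefits more than $\eta n$ students. Decompose the flow from $\mu$ to $\nu$ as $\sum_g\lambda_gg$, using Lemma 1 with the matrix $M$ above.

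For any integers $0\le m_g\le\lambda_g$, we can carry out the smaller flow $\sum_gm_gg$ by moving only some of these students from $\mu(s)$ to $\nu(s)$. Call the result $\nu'$. Each entry of $A\xi(\nu')$ lies between the corresponding entries of $A\xi(\mu)$ and $A\xi(\nu)$. So $A\xi(\nu')\le\beta$.

*Case 1: $\|\xi(\nu)-\xi(\mu)\|_1<\eta'n$.* The rows of $A$ include all unit vectors. By the sign condition in Lemma 1, the terms $g$ that change the distribution have total weight below $\eta'n$. Set $m_g=0$ for these terms and $m_g=\lfloor\lambda_g\rfloor$ for the others. Then $\xi(\nu')=\xi(\mu)\in\Xi'$.

*Case 2: $\|\xi(\nu)-\xi(\mu)\|_1\ge\eta'n$.* Set $m_g=\lfloor\lambda_g/2\rfloor$. Then $\xi(\nu')/n$ is within $O(1/n)$ of the midpoint of $\xi(\mu)/n$ and $\xi(\nu)/n$. By (3), it lies in $V$ for large $n$. Again $\xi(\nu')\in\Xi'$.

In both cases $\nu'$ harms nobody and benefits at least $\eta n/2-|J|\Gamma$ students. For large $n$, this contradicts Theorem 1 for $\Xi'$. ∎

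### Proof of Proposition 1

By continuity, there are nonnegative rational vectors $x^0,x^1$, a level $\ell$, and numbers $0<u_1<u_2<1$ with the following property. Writing $x^u=(1-u)x^0+ux^1$, we have $F(x^0),F(x^1)\ge\ell$, while $F(x^u)<\ell$ for $u\in[u_1,u_2]$. Let $k$ be a common denominator of the entries of $x^0$ and $x^1$.

For any positive integer $m$, there are integers $0\le i<i'\le m$ with $i'-i>(u_2-u_1)m$ such that $F(x^{h/m})\ge\ell$ for $h=i,i'$ and $F(x^{h/m})<\ell$ for $i<h<i'$. After exchanging $x^0$ and $x^1$ if necessary, assume $F(x^{i/m})\le F(x^{i'/m})$.

Let $\xi^h$ equal $km\,x^{h/m}$ on the original schools and place $h$ students of one fixed type at each of the new schools $c_1,c_2$. Take capacities that do not bind, and let $\Xi=\{\xi^h:i\le h\le i'\}$. Every coordinate of $\xi^h$ is an affine function of the enrollment at $c_1$, with an integer slope bounded independently of $m$. So $\Xi$ is $D$-polyhedral for a fixed $D$.

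Let the initial distribution be $\xi^i$. For each unit by which a coordinate of $\xi^{i'}$ exceeds that of $\xi^i$, add an unmatched student of the corresponding type. Add further unmatched students until $n=akm$, where $a$ is a large fixed integer. The goal in the proposition is then exactly $\{\xi^i,\xi^{i'}\}$.

Consider the following profile.

- At each coordinate that must fall, exactly the required number of students accept a move, namely the move to $\emptyset$.
- Each student added for an original school accepts only the move to that school.
- The $2(i'-i)$ students added for the new schools rank $c_1,c_2,\emptyset$ first, in this order.
- Everyone else ranks her initial outcome first.

An individually rational matching that satisfies the goal either equals $\mu_0$ or moves every student in the first three groups. A $K$-desirable mechanism with $K<2(i'-i)$ must choose the latter. It must still do so if a student assigned to $c_2$ reports that only $c_1$ is better than $\emptyset$. She then receives $c_1$, which contradicts strategy-proofness. The proposition follows with $\eta=(u_2-u_1)/(ak)$. ∎
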